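\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Orbit equivalence and realization of spectra]
{Orbit equivalence of Cantor minimal $\Z^d$-systems and the realization of their spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

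\begin{abstract}
We determine which groups of continuous eigenvalues occur among the free minimal $\Z^d$-actions on the Cantor set in a given orbit equivalence class. A group $\Z^d\subseteq E\subseteq\R^d$ occurs if and only if every determinant of $d$ vectors of $E$ is a constant function in the dimension group of the class. At the same time, the action can be made a model of any free ergodic action whose point spectrum contains $E$. This extends the orbit realization theorem of Ormes to $\Z^d$ and adds to it complete control of the continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of H. Dye \cite{Dye}, all free ergodic probability measure preserving actions of the groups $\Z^d$ have the same orbit structure. By the Jewett--Krieger theorem, extended to $\Z^d$ by B. Weiss \cite{Weiss}, each of them has a minimal and uniquely ergodic model on the Cantor set.
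\medskip

The orbit structure of such a model is a much finer object. T. Giordano, I. Putnam and C. Skau \cite{GPS} classified minimal homeomorphisms of the Cantor set up to orbit equivalence by a dimension group $K^0_m(X,T)$, and together with H. Matui \cite{GMPS} they extended the classification to $\Z^d$. For $d=1$, N. Ormes \cite{Ormes} showed that every ergodic aperiodic transformation has a model in every orbit equivalence class. For $d\geq2$, realization results have been obtained for special classes, notably those of Toeplitz flows \cite{CP} and of odometers \cite{GPS2}.
\medskip

Unlike the measurable structure, the additive group $E(X,T)\subseteq \R^d$ of continuous eigenvalues is restricted by the orbit structure. Let $I$ be the group of real numbers which occur as constant functions in $K^0_m(X,T)$. When $d=1$ one has $E(X,T)\subseteq I$ \cite{Itza,CDP,GHH}. The question of which subgroups of $I$ are attained was studied, mainly for strong orbit equivalence, by Cortez, Durand and Petite \cite{CDP}, using work of Sugisaki \cite{Sug}, and by Durand, Frank and Maass \cite{DFM}. When $d\geq 2$, eigenvalues can be multiplied in cohomology. This is the source of the relation between the Bragg spectrum and the gap labels of an aperiodic solid (see Kellendonk \cite{Kel}), and it gives the non-linear restriction
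\begin{equation}\label{intro}
\det(\theta_1,\dots,\theta_d)\in I\qquad\text{for all }\theta_1,\dots,\theta_d\in E(X,T).
\end{equation}

We prove in Theorem \ref{main} that there is no other restriction. More precisely, suppose that we are given an orbit equivalence class, a free ergodic $\Z^d$-action, and a group $E\supseteq\Z^d$ of eigenvalues of this action. Then the action has a free minimal model in the given class, with group of continuous eigenvalues exactly $E$, if and only if $E$ satisfies \eqref{intro}. The case $E=\Z^d$ extends Ormes' theorem to all $d$. For $d\geq2$, a class has a largest group of continuous eigenvalues if and only if $I$ is a ring (Corollary \ref{ring}). We also find the groups of clopen values of all strictly ergodic Cantor extensions of a free minimal rotation which are measurably isomorphic to it (Corollary \ref{rotation}). We do not consider strong orbit equivalence, and we do not claim that our systems are expansive.
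\medskip

The systems are inverse limits of very flexible subshifts over a rotation. In such a subshift the frequencies of patterns can be adjusted by local changes, except for certain conserved quantities. The main point, proved in Section \ref{templates}, is that these quantities, including those of finite order, are alternating multilinear functions of the periods of a periodic configuration. For this reason determinants are the only numbers which the eigenvalues force into the dimension group.

\subsection{Dynamical systems and their spectra}

A {\it Cantor minimal $\Z^d$-system\/} $(X,T)$ is an action of $\Z^d$ by homeomorphisms of a Cantor set with all orbits dense. It is {\it free\/} if $T^nx\neq x$ for all $x$ and all $n\neq0$. Two systems, possibly with different $d$, are {\it orbit equivalent\/} if some homeomorphism carries the orbits of one onto the orbits of the other.

Let $\T=\R/\Z$. We write $E(X,T)$ for the group of all $\theta\in\R^d$ for which there is a continuous $f:X\to\T$ with $f\circ T^n=f+\theta\cdot n$ for all $n$. For an ergodic action $(Y,m,S)$ on a standard probability space, $E(Y,m,S)$ is defined in the same way with $f$ measurable. Both groups are countable and contain $\Z^d$.

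For a countable group $\Z^d\subseteq E\subseteq\R^d$, put
$$Z_E=\operatorname{Hom}(E/\Z^d,\T),\qquad (z+n)(\theta)=z(\theta)+\theta\cdot n\quad(n\in\Z^d).$$
This is a minimal and uniquely ergodic action by rotations of a compact metrizable group, and its group of eigenvalues is $E$. If $E\subseteq E(Y,m,S)$, the eigenfunctions can be chosen to depend additively on the eigenvalue, and they define a measurable factor map $\zeta:Y\to Z_E$. We denote by $\det E$ the subgroup of $\R$ generated by the determinants of $d$-tuples of vectors of $E$.

\subsection{Dimension groups}

For a Cantor minimal $\Z^d$-system, $K^0_m(X,T)$ is the quotient of $C(X,\Z)$ by the functions whose integral is zero for every invariant probability measure. Its positive cone consists of the classes of non-negative functions, and its order unit is the class of $1$.

\begin{thm}[\cite{GPS,GMPS}]\label{classification}
Two free Cantor minimal systems, of $\Z^d$ and $\Z^{d'}$, are orbit equivalent if and only if their groups $K^0_m$ are isomorphic as ordered groups with order unit. These groups are countable non-cyclic simple dimension groups without non-zero infinitesimals.
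\end{thm}

Throughout the paper, $(G,u)$ denotes a dimension group of this kind with an order unit, and $K$ is its Choquet simplex of states. By \cite{EHS}, we may regard $G$ as a dense subgroup of the space $\Aff(K)$ of continuous affine functions, with $u=1$, in which the non-zero positive elements are the strictly positive functions. Set
$$I(G,u)=\{t\in\R:\ \text{the constant function $t$ belongs to }G\}.$$
We regard it as a subgroup of $G$. By \cite{GHH}, it equals $\bigcap_{\sigma\in K}\sigma(G)$.

We shall use the following selection theorem.

\begin{thm}[Lazar \cite{Lazar}]\label{lazar}
Let $\Phi$ be a lower semicontinuous map from a Choquet simplex $K$ to the non-empty closed convex subsets of $\R^n$. Suppose that
$$s\Phi(\sigma)+(1-s)\Phi(\sigma')\subseteq\Phi(s\sigma+(1-s)\sigma')$$
for all $\sigma,\sigma'\in K$ and $0<s<1$. Then there is a continuous affine map $f:K\to\R^n$ with $f(\sigma)\in\Phi(\sigma)$ for all $\sigma$.
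\end{thm}

\section{Eigenvalues and determinants}

In this section we prove the restriction \eqref{intro}. It is essentially known (compare \cite{Kel}), but the proof is short. As in \cite{GHH}, an eigenvalue differs from an integer valued cocycle by a real coboundary. We take the cup product of $d$ such cocycles.

\begin{prop}\label{necessary}
Let $(X,T)$ be a Cantor minimal $\Z^d$-system and let $\theta_1,\dots,\theta_d\in E(X,T)$. There is $g\in C(X,\Z)$ such that
$$\int g\,d\mu=\det(\theta_1,\dots,\theta_d)$$
for every invariant probability measure $\mu$.
\end{prop}

\begin{proof}
Consider the graded algebra generated by $C(X,\R)$ and Grassmann variables $\epsilon_1,\dots,\epsilon_d$, subject to $\epsilon_if=(f\circ T^{e_i})\epsilon_i$. The graded commutator $\partial$ with $\epsilon_1+\dots+\epsilon_d$ is a graded derivation with $\partial^2=0$, and
$$\partial f=\sum_i(f\circ T^{e_i}-f)\epsilon_i .$$
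We identify $\theta\in\R^d$ with the closed form $\sum_i(\theta\cdot e_i)\epsilon_i$.

As $X$ is totally disconnected, an eigenfunction for $\theta_j$ lifts to some $f_j\in C(X,\R)$. The form $\omega_j=\theta_j-\partial f_j$ has integer valued coefficients. Hence $\omega_1\cdots\omega_d=g\,\epsilon_1\cdots\epsilon_d$ with $g\in C(X,\Z)$. This form differs by an exact form from
$$\theta_1\cdots\theta_d=\det(\theta_1,\dots,\theta_d)\,\epsilon_1\cdots\epsilon_d .$$
The coefficient of an exact form of degree $d$ is $\sum_i(h_i\circ T^{e_i}-h_i)$ for some $h_i\in C(X,\R)$, so its integral is zero.
\end{proof}

\section{Templates and their frequency classes}\label{templates}

Fix a countable group $\Z^d\subseteq E\subseteq\R^d$, and a translation invariant metric on $Z=Z_E$. Put $B_r=\{n\in\Z^d:|n|_\infty\leq r\}$ and $C_N=\{0,\dots,N-1\}^d$. Distances between sites of $\Z^d$ are taken in the supremum norm unless we say otherwise.

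\begin{defn}
A {\it template\/} consists of
\begin{itemize}
\item a finitely generated group $F$ with $\Z^d\subseteq F\subseteq E$;
\item a finite cover $(U_a)_{a\in A}$ of $Z_F$ by non-empty open sets whose boundaries have Haar measure zero, repetitions being allowed;
\item integers $r\geq R\geq1$.
\end{itemize}
Its alphabet is $\Sigma=A\times\{1,\dots,q\}$, where $q=|B_R|+1$. We also use $\Sigma$ as a name for the template.
\end{defn}

We identify $U_a$ with its preimage in $Z$. A {\it pattern\/} on $D\subseteq\Z^d$ is a map $w=(a,c):D\to\Sigma$, and we call $a(n)$ the {\it label\/} and $c(n)$ the {\it colour\/} of the site $n$. Patterns on $\Z^d$ are {\it configurations}, and patterns on $C_N$ are {\it blocks}. A pattern is {\it properly coloured\/} if distinct sites at distance at most $R$ have different colours. It is {\it legal at\/} $z$ if, in addition, $z+n\in U_{a(n)}$ for all $n\in D$. A finite pattern is legal on an open set of points $z$, and we call it {\it legal\/} if this set is non-empty.

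Let $P$ be the set of legal patterns on $B_r$. We regard it as the standard basis of $\Z^P$, and we give $\R^P$ the $\ell^1$-norm. For a pattern $x$ defined on $n+B_r$, write $x[n]$ for the pattern $k\mapsto x(n+k)$ on $B_r$.

Let $\Omega$ be the compact set of pairs $(z,x)$, where $x=(a,c)$ is a properly coloured configuration and $z+n\in\overline{U}_{a(n)}$ for all $n$. The group $\Z^d$ acts on $\Omega$ by rotating $z$ and shifting $x$. An invariant probability measure on $\Omega$ projects to Haar measure, so almost surely $x$ is legal at $z$. Its {\it frequency vector\/} is the distribution of $x[0]$. The frequency vectors form a compact convex set $\cF\subseteq\R^P$, whose relative interior is denoted by $\cF^\circ$.

\begin{defn}
A {\it move\/} is a pair of patterns $w,w'$ on $B_{2r}$ which are legal at a common point and agree outside the origin. Its {\it vector\/} is $\sum_{n\in B_r}(w'[n]-w[n])$. We let $L\subseteq\Z^P$ be the group generated by these vectors, $L_\R$ its real span, and $Q=\Z^P/L$.
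\end{defn}

The group $Q$ may have torsion. Counting in such a quotient is in the spirit of the tile homology of Conway and Lagarias \cite{CL}. The next lemma is a standard fact about graph colourings.

\begin{lem}\label{fill}
A pattern which is legal at $z$ extends to a configuration which is legal at $z$. If two configurations $x,x'$ are legal at $z$ and differ at finitely many sites, then $\sum_n(x'[n]-x[n])\in L$.
\end{lem}

\begin{proof}
Call two distinct sites neighbours if their distance is at most $R$. Each site has $q-2$ neighbours, so a pattern can be extended one site at a time.

For the second assertion, it is enough to pass from $x$ to $x'$ by legal changes at one site. Labels can be changed independently. To give a site its final colour, first recolour those of its neighbours which carry that colour. A different colour is available for each of them, and none of them had its final colour. Thus the number of sites with a wrong colour decreases.
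\end{proof}

The same argument applies on a torus $\Z^d/\Gamma$ with $\Gamma\cap B_{4r}=\{0\}$, with any non-empty set of permitted labels at each site.

For a legal block $w$ on $C_N$, let $\fr(w)\in\R^P$ be the average of $w[n]$ over the $(N-2r)^d$ sites $n$ with $n+B_r\subseteq C_N$.

\begin{lem}\label{blocks}
Let $\eps>0$. For all sufficiently large $N$, for every $p\in\cF$ and every $z\in Z$, there is a block $w$ on $C_N$, legal at $z$, with $\|\fr(w)-p\|<\eps$.
\end{lem}

\begin{proof}
By compactness it is enough to treat each $p$ separately. The vectors $p$ for which the assertion holds for all $\eps$ form a closed set. This set is also convex: divide a large cube into smaller ones, fill them with blocks of two kinds in the required proportion, erase margins of width $R$, and apply Lemma \ref{fill}. So we may assume that $p$ comes from an ergodic measure. There is then a configuration $x$, legal at some $z_0$, with $\fr(x|_{C_N})\to p$.

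As $\rho\to0$, the closed sets
$$D_\rho=\bigcup_a\{z\in\overline U_a:\ \dist(z,Z\setminus U_a)\leq\rho\}$$
decrease to a null set. Given $\eps'>0$, unique ergodicity gives $\rho$ such that, for large $N$, fewer than $\eps'N^d$ sites $n\in C_N$ satisfy $z_0+n\in D_\rho$. By minimality there is $s$ such that every $z$ satisfies $\dist(z+k,z_0)<\rho$ for some $k\in B_s$.

Copy $x|_{C_N}$ to $k+C_N$, and erase the sites outside $C_N$ and the sites $k+n$ with $z_0+n\in D_\rho$. What remains is legal at $z$, and we complete it to a block. For $\eps'$ small and $N$ large, this block is as required.
\end{proof}

We now count patterns in periodic configurations. Put
$$\Lambda=\operatorname{Hom}(F,\Z),\qquad H=\operatorname{Hom}(F/\Z^d,\R),$$
and fix a norm on $H$. The space $H$ acts on $Z_F$ by addition modulo $1$. For $v\in\Lambda$, define $\bar v\in\Z^d$ and $v^*\in H$ by
$$\bar v=(v(e_1),\dots,v(e_d)),\qquad v^*(\theta)=v(\theta)-\theta\cdot\bar v .$$
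The map $v\mapsto(\bar v,v^*)$ identifies $\Lambda$ with a lattice of full rank in $\R^d\times H$, and $z+\bar v+v^*=z$ for all $z\in Z_F$. For $\eta>0$ and $1\leq j\leq d$, let
$$\Lambda_j(\eta)=\{v\in\Lambda:\ v(e_j)>1/\eta,\ \ |\bar v-v(e_j)e_j|+|v^*|<\eta\,v(e_j)\}.$$
This is a semigroup. It generates $\Lambda$, because it contains all the lattice points of arbitrarily large balls.

Choose $\delta>0$ so small that the open sets
$$U_a^\delta=\{z\in Z_F:\ z+h\in U_a\text{ for all }h\in H\text{ with }|h|\leq\delta\}$$
cover $Z_F$. Let $\mathbf v=(v_1,\dots,v_d)$ with $v_j\in\Lambda_j(\eta)$, and let $\Gamma\subseteq\Z^d$ be generated by the $\bar v_j$. A {\it $\delta$-drift\/} for $\mathbf v$ is a map $\xi:\Z^d\to H$ such that
$$\xi(n+\bar v_j)=\xi(n)+v_j^*,\qquad|\xi(n+k)-\xi(n)|\leq\delta\quad(k\in B_{2r}).$$
Write $n+\xi(n)$ for the point $0+n+\xi(n)$ of $Z_F$. It depends only on $n$ modulo $\Gamma$. A $\Gamma$-periodic configuration $x=(a,c)$ {\it follows $\xi$ with margin $\delta$\/} if it is properly coloured and $n+\xi(n)\in U^\delta_{a(n)}$ for all $n$. The pattern which $x$ shows on $n+B_{2r}$, moved to the origin, is then legal at $n+\xi(n)$. So we can set
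$$\#x=\sum_{n\in\Z^d/\Gamma}x[n]\in\Z^P .$$

The vectors $\bar v_j/v_j(e_j)$ are within $\eta$ of the standard basis. Hence, for small $\eta$, the group $\Gamma$ has finite index, $\Gamma\cap B_{4r}=\{0\}$, and the linear map sending $\bar v_j$ to $v_j^*$ has norm $O(\eta)$ and is a $\delta$-drift. We call it the {\it linear drift}. Every $\delta$-drift is followed by some configuration, by Lemma \ref{fill} on the torus.

\begin{prop}\label{multilinear}
There is a unique alternating multilinear map $M:\Lambda^d\to Q$ with the following property. For every $\delta$ as above and all sufficiently small $\eta$, if $v_j\in\Lambda_j(\eta)$ and $x$ follows a $\delta$-drift for $\mathbf v$ with margin $\delta$, then $\#x+L=M(\mathbf v)$.
\end{prop}

\begin{proof}
Fix $\delta$. We proceed in three steps.
\medskip

\noindent{\bf Step 1:} {\it The class of $\#x$ depends only on $\mathbf v$.} For a fixed drift this follows from Lemma \ref{fill} on the torus. The $\delta$-drifts for $\mathbf v$ form a convex subset of a finite dimensional affine space, and a configuration which follows one of them follows all nearby ones. So the class is a locally constant, hence constant, function of the drift. Call it $M(\mathbf v)$.
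\medskip

\noindent{\bf Step 2:} {\it $M$ is additive in each variable.} By symmetry, consider the first variable. Fix $v_2,\dots,v_d$, and let $v,v'\in\Lambda_1(\eta)$. Define linear maps $\ell:\R^d\to\R$ and $\xi_0:\R^d\to H$ by
$$\ell(e_1)=1,\quad\xi_0(e_1)=0,\qquad\ell(\bar v_j)=0,\quad\xi_0(\bar v_j)=v_j^*\quad(j\geq2).$$
Then $\ell$ is within $O(\eta)$ of the first coordinate, and $\xi_0$ has norm $O(\eta)$. In particular $|\ell|\leq s:=4r$ on $B_{2r}$. Put $h=\ell(\bar v)$ and $b=v^*-\xi_0(\bar v)$. We have $h>1/(2\eta)$ and $|b|=O(\eta h)$.

Let $\psi:\R\to H$ be the continuous function which vanishes on $[-s,s]$, is affine on $[s,h-s]$, and satisfies $\psi(t+h)=\psi(t)+b$. Its slope is $O(\eta)$. So, for small $\eta$, the map $\xi=\xi_0+\psi\circ\ell$ is a $\delta$-drift for $(v,v_2,\dots,v_d)$. Define $h'$ and $\xi'$ from $v'$ in the same way. Both drifts equal $\xi_0$ on the slab $\{|\ell|\leq s\}$.

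Choose $x$ following $\xi$. The translates of the slab by multiples of $\bar v'$ are more than $R$ apart, so we can choose $x'$ following $\xi'$ and equal to $x$ on the slab. Now define
$$
(x''(n),\xi''(n))=\begin{cases}(x(n),\ \xi(n))&\text{if }0\leq\ell(n)<h,\\
(x'(n-\bar v),\ \xi'(n-\bar v)+v^*)&\text{if }h\leq\ell(n)<h+h'.\end{cases}
$$
Extend $x''$ with period $\bar v+\bar v'$, and extend $\xi''$ so that it increases by $v^*+v'^*$ over this period. Because of the agreement on the slab, each of the two formulas remains valid when its range of $\ell(n)$ is enlarged by $s$ at both ends. Therefore $\xi''$ is a $\delta$-drift for $(v+v',v_2,\dots,v_d)$, the configuration $x''$ follows it, and $\#x''=\#x+\#x'$.
\medskip

\noindent{\bf Step 3:} {\it Conclusion.} Since $\Lambda=\Lambda_j(\eta)-\Lambda_j(\eta)$, the map $M$ has a unique multilinear extension to $\Lambda^d$. Let $i\neq j$, and take $v_k\in\Lambda_k(\eta)$ for $k\neq i$. Choose $v_i$ so that both $v_i$ and $v_i+v_j$ lie in $\Lambda_i(\eta)$. Replacing $v_i$ by $v_i+v_j$ changes neither $\Gamma$ nor the drifts. Thus, as a function of its $i$th and $j$th variables, $M$ is a bilinear map $\beta$ with $\beta(v,v)=0$ for $v\in\Lambda_j(\eta)$. Applying this to $v+w$ gives $\beta(v,w)+\beta(w,v)=0$, and hence $\beta(v-w,v-w)=0$, for $v,w\in\Lambda_j(\eta)$. So $M$ is alternating.

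Finally, decreasing $\eta$ does not change the extension. Neither does decreasing $\delta$, as one sees by using the linear drift with $\eta$ small.
\end{proof}

Since $F$ is free abelian of finite rank, $M$ is an element of $\bigwedge^dF\otimes Q$. Here $(\theta_1\wedge\dots\wedge\theta_d)\otimes\alpha$ stands for the map $\mathbf v\mapsto\det(v_i(\theta_j))\,\alpha$.

\begin{defn}
The {\it frequency class\/} of the template is
$$\kappa=(\det\otimes\,1)(M)\in(\det E)\otimes Q .$$
Its image in $\R\otimes Q=\R^P/L_\R$ is an affine subspace of $\R^P$, which we denote by $\cA$.
\end{defn}

\begin{prop}\label{hull}
The affine hull of $\cF$ is $\cA$, and all the coordinates of a vector of $\cF^\circ$ are strictly positive.
\end{prop}

\begin{proof}
Let $p\in\cF$ and $\eps>0$, and take $N$ large. By Lemma \ref{blocks} and compactness, there is $\delta>0$ such that, for every $z\in Z_F$, some block $w$ on $C_N$ with $\|\fr(w)-p\|<\eps$ is legal at all the points $z+h$ with $|h|\leq2\delta$.

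Let $t\to\infty$, and choose $v_j\in\Lambda$ at bounded distance from $(te_j,0)$. The linear drift has norm $O(1/t)$, so eventually it varies by at most $\delta$ on each translate of $C_N$. Pack the torus $\Z^d/\Gamma$, up to a proportion $O(1/t)$, with translates of $C_{N+R}$. In each of them put one of the above blocks, following the drift with margin $\delta$, and then complete the configuration. If $N$ was large enough, the result $x$ satisfies $\|t^{-d}\#x-p\|<2\eps$ for large $t$.

On the other hand, $v_i(\theta)=t\,\theta\cdot e_i+O(1)$ for each $\theta\in F$. So $t^{-d}M(\mathbf v)$ converges to the image of $\kappa$ in $\R^P/L_\R$. Hence $\dist(p,\cA)\leq2\eps$, and $\cF\subseteq\cA$.

Next let $(w,w')$ be a move, and fix $z$. The sites $n$ for which both patterns are legal at $z+n$ form a syndetic set. Choose a syndetic subset whose points are more than $5r$ apart. There is a configuration, legal at $z$, which shows $w$ around all these sites. Replacing each of these copies by $w'$ gives a second one. Limits of their empirical measures along a common sequence of cubes give two vectors of $\cF$ whose difference is a positive multiple of the vector of the move. So $\cF$ spans $\cA$.

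In the same way, each $w\in P$ has positive frequency for some invariant measure. A non-negative affine function on $\cF$ which is not identically zero is positive on $\cF^\circ$.
\end{proof}

We use primes for the objects attached to a second template $\Sigma'$.

\begin{defn}
Suppose that $F\subseteq F'$. A {\it code\/} from $\Sigma'$ to $\Sigma$ is a shift commuting map $\pi$, from the properly coloured configurations of $\Sigma'$ to the configurations of $\Sigma$, such that
\begin{itemize}
\item the restriction of $x'$ to $B_{r'}$ determines the restriction of $\pi(x')$ to $B_{r+1}$;
\item if $(z,x')\in\Omega'$, then $\pi(x')$ is legal at $z$.
\end{itemize}
\end{defn}

A code induces an equivariant map $\Omega'\to\Omega$ and a map $P'\to P$. The linear extension $\pi_*:\R^{P'}\to\R^P$ of the latter has norm $1$, and $\pi_*\cF'\subseteq\cF$. Changing a legal configuration at one site changes its image at finitely many sites, so $\pi_*L'\subseteq L$ by Lemma \ref{fill}. Thus $\pi_*$ also maps $Q'$ to $Q$.

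\begin{prop}\label{natural}
For every code, $(1\otimes\pi_*)\kappa'=\kappa$.
\end{prop}

\begin{proof}
Choose $\delta'$ so that the sets $(U'_a)^{2\delta'}$ cover $Z_{F'}$. The restriction map $H'\to H$ is onto. So the image of the ball of radius $\delta'$ contains the ball of some radius $\delta>0$, which we may take as small as we wish.

Let $v'_j\in\Lambda'_j(\eta')$ with $\eta'$ small, and let $v_j$ be the restriction of $v'_j$ to $F$. The linear drift $\xi'$ of $\mathbf v'$ restricts to the linear drift $\xi$ of $\mathbf v$. Let $x'$ follow $\xi'$ with margin $2\delta'$. Then $x'[n]$ is legal at $n+\xi'(n)+h$ whenever $|h|\leq\delta'$. It follows that $\pi(x')[n]$ is legal at $n+\xi(n)+h$ whenever $|h|\leq\delta$. So $\pi(x')$ follows $\xi$ with margin $\delta$, and
$$\pi_*M'(\mathbf v')=M(\mathbf v).$$
By multilinearity this holds for all $\mathbf v'$. In other words, $(1\otimes\pi_*)M'$ is the image of $M$ in $\bigwedge^dF'\otimes Q$. Now apply $\det\otimes\,1$.
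\end{proof}

\section{Realization of spectra}

Our aim in this section is the following theorem.

\begin{thm}\label{main}
Let $d\geq1$. Let $(G,u)$ be a countable non-cyclic simple dimension group with order unit and without non-zero infinitesimals, and let $\tau$ be a pure state on it. Let $(Y,m,S)$ be a free ergodic measure preserving $\Z^d$-action on a standard probability space, and let $E$ be a subgroup of $\R^d$ containing $\Z^d$. The following are equivalent.
\begin{enumerate}
\item There are a free Cantor minimal $\Z^d$-system $(X,T)$ with $E(X,T)=E$ and a unital order isomorphism $K^0_m(X,T)\simeq G$ such that, for the invariant measure $\mu_\tau$ corresponding to $\tau$, the system $(X,\mu_\tau,T)$ is isomorphic to $(Y,m,S)$.
\item $E\subseteq E(Y,m,S)$ and $\det E\subseteq I(G,u)$.
\end{enumerate}
\end{thm}

That (1) implies (2) follows from Proposition \ref{necessary}. For the converse we need Lemma \ref{lift}, which finds frequencies with values in $G$, and Proposition \ref{step}, which is the inductive step. We assume (2) from now on, and we fix a factor map $\zeta:Y\to Z=Z_E$.

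Since $\det E\subseteq G$, the frequency class of a template has an image in $G\otimes Q$. We say that $\nu\in G^P=G\otimes\Z^P$ {\it represents\/} $\kappa$ if it has the same image. Such vectors exist, and by right exactness of the tensor product they form a coset of the image of $G\otimes L$. Each of them is a continuous affine map $K\to\cA$.

\begin{lem}\label{lift}
Let $\Sigma$ be a template, let $\Pi:\Z^P\to\Z^k$ be a homomorphism, and let $\nu_0$ represent $\kappa$. Suppose that $\Pi\nu_0(K)\subseteq\Pi(\cF^\circ)$, and let $p^*\in\cF^\circ$ satisfy $\Pi p^*=\Pi\nu_0(\tau)$. Then there is $\nu$ representing $\kappa$ such that $\Pi\nu=\Pi\nu_0$, $\nu(K)\subseteq\cF^\circ$, and $\nu(\tau)$ is as close to $p^*$ as we wish.
\end{lem}

\begin{proof}
The set $\Pi(\cF^\circ)$ is the relative interior of $\Pi\cF$. Shrinking $\cF$ slightly towards $p^*$, we obtain a compact convex set $C\subseteq\cF^\circ$ such that $p^*\in C$ and $\Pi\nu_0(K)$ lies in the relative interior of $\Pi C$.

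The map $b\mapsto C\cap\Pi^{-1}(b)$ is lower semicontinuous on this relative interior. Indeed, a point close to $b$ can be written $(1-s)b+sb''$ with $b''\in\Pi C$ and $s$ small. Put $\Phi(\tau)=\{p^*\}$, and $\Phi(\sigma)=C\cap\Pi^{-1}(\Pi\nu_0(\sigma))$ for $\sigma\neq\tau$. As $\tau$ is an extreme point, Theorem \ref{lazar} applies and gives a continuous affine selection $f$.

The map $f-\nu_0$ takes its values in $L_\R\cap\ker\Pi$. This space is spanned by a basis $(l_i)$ of the group $L\cap\ker\Pi$. So $f=\nu_0+\sum f_il_i$ with $f_i\in\Aff(K)$. Take $\nu=\nu_0+\sum g_il_i$, where $g_i\in G$ is close to $f_i$.
\end{proof}

A {\it coding\/} for a template is a measurable equivariant map $\phi:Y\to\Sigma^{\Z^d}$ such that $\phi(y)$ is legal at $\zeta(y)$ for almost every $y$. We write $p_\phi\in\cF$ for its frequency vector. Codings exist, because the action is free and a Borel graph with degrees at most $q-1$ has a Borel proper colouring with $q$ colours \cite{KST}.

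\begin{defn}
Let $0<t\leq1$. A {\it $t$-stage\/} is a triple $(\Sigma,\nu,\phi)$, consisting of a template, a vector representing its frequency class, and a coding, such that
$$\nu(K)\subseteq\cF^\circ\qquad\text{and}\qquad\nu(\tau)\in(1-t)p_\phi+t\cF^\circ.$$
\end{defn}

\begin{prop}\label{step}
Let $(\Sigma,\nu,\phi)$ be a $t$-stage and let $0<t'\leq t$. Let $g\in G$ satisfy $0<g<1$ on $K$, and let $B\subseteq Y$ be measurable. There are a $t'$-stage $(\Sigma',\nu',\phi')$ and a code $\pi$ from $\Sigma'$ to $\Sigma$ with the following properties.
\begin{enumerate}
\item $R'>R$, and the sets $U'_a\subseteq Z$ have diameter less than $t'$.
\item $\pi_*\nu'=\nu$, and $g$ is a sum of coordinates of $\nu'$.
\item Every point of $\pi_*\cF'$ is within $t'$ of $\nu(K)$.
\item If $w_1,w_2\in P$ are legal at a common point, there is $n\in\Z^d$ such that, for $i=1,2$, some element of $P'$ and some $k\in\Z^d$ satisfy
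$$\pi(x')[k]=w_1,\qquad\pi(x')[k+n]=w_i$$
whenever $x'[0]$ is that element.
\item The patterns $\pi(\phi'(y))[0]$ and $\phi(y)[0]$ agree outside a set of measure at most $2t$, and $1_B(y)$ is a function of $\phi'(y)(0)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{hull}, we can choose $0<\rho\leq t'/3$ so that the compact convex set
$$\cK=\{p\in\cA:\ \dist(p,\nu(K))\leq2\rho\}$$
is contained in $\cF$. Put $\eps=\rho t'/4$. Call a legal block $w$ {\it good\/} if $\dist(\fr(w),\cK)<\eps$.
\medskip

\noindent{\bf Step 1:} {\it The size of the blocks.} For each pair $w_1,w_2$ as in (4), fix a point $z$ at which both are legal. By recurrence, there is $n$ with $|n|_\infty>3r$ such that both are also legal at $z+n$. The two patterns on $B_r\cup(n+B_r)$ which show $w_1$ around $0$ and $w_i$ around $n$ are legal. Call them {\it test patterns}. There are finitely many of these.

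Let $C_N^-=\{n\in C_N:\ n\cdot e_1<(1-t)N\}$. We fix $N>r$ so large that the following hold.
\begin{itemize}
\item[(a)] For all $p\in\cK$ and $z\in Z$, some block $w$ on $C_N$ is legal at $z$ and satisfies $\|\fr(w)-p\|<\eps/2$.
\item[(b)] Every test pattern occurs in a good block. For every move, there are two good blocks, legal at a common point, which show its two patterns around one site and agree at all other sites.
\item[(c)] There is a measurable choice of blocks $w_y$, legal at $\zeta(y)$ and equal to $\phi(y)$ on $C_N^-$, such that $\|\fr(w_y)-\nu(\tau)\|<\eps$ outside a set of measure less than $\eps/2$.
\item[(d)] $(N-2r)^d>(1-\eps)(N+R)^d$, and at least $(1-t-\eps)(N-2r)^d$ translates of $B_r$ lie in $C_N^-$.
\end{itemize}
Condition (a) is Lemma \ref{blocks}. For (b), take a block from (a) for the appropriate $z$, erase a central cube of fixed size, insert the pattern, and complete by Lemma \ref{fill}. For (c), write $\nu(\tau)=(1-t)p_\phi+tp$ with $p\in\cF$. Apply the mean ergodic theorem on $C_N^-$, and fill the rest of $C_N$, up to margins, with blocks of a large fixed size whose frequencies are close to $p$.
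\medskip

\noindent{\bf Step 2:} {\it The labels.} By taking $F'\supseteq F$ large, we can find finite covers $\cU$ of $Z$ of arbitrarily small mesh, by preimages of non-empty open subsets of $Z_{F'}$ with null boundary. The {\it menu\/} of $U\in\cU$ is the set of good blocks on $C_N$ which are legal at every point of $\overline U$. There are finitely many blocks, and each is legal on an open set. So we can take the mesh less than $t'$ and so small that:
\begin{itemize}
\item[(e)] each $\overline U$ is contained in some $U_{a(U)}$;
\item[(f)] for each $p\in\cK$, every menu contains a block $w$ which satisfies $\|\fr(w)-p\|<\eps$;
\item[(g)] good blocks which are legal at a common point belong to a common menu;
\item[(h)] the set $Y_0$ of those $y$ for which $\|\fr(w_y)-\nu(\tau)\|<\eps$, and $w_y$ is in the menu of every $U$ containing $\zeta(y)$, has measure greater than $1-\eps$.
\end{itemize}
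For (f), apply (a) to a finite $\eps/2$-dense subset of $\cK$.

The labels of $\Sigma'$ are the quadruples $(U,w,b_1,b_2)$, where $U\in\cU$, $w$ is in the menu of $U$, and $b_1,b_2\in\{0,1\}$. The open set attached to such a label is $U$.
\medskip

\noindent{\bf Step 3:} {\it The code.} We use Voronoi cells, as in \cite{Forrest}. Let $R'>R$ be large, and let $x'$ be a properly coloured configuration. Go through the colours in increasing order, and declare a site to be a {\it marker\/} if no marker has yet been chosen within distance $R'$. Distinct markers are more than $R'$ apart, and every site is within $R'$ of a marker. So their Euclidean Voronoi cells are uniformly bounded convex sets, each containing the Euclidean ball of radius $R'/2$ about its marker.

Put $D=2d(N+R)$. A site $n$ is a {\it corner\/} if, for some marker $k$, we have $n\in k+(N+R)\Z^d$ and the Euclidean ball of radius $D$ about $n$ lies in the cell of $k$. The corners depend only on the colours of $x'$. The cubes $n+C_N$ at distinct corners are more than $R$ apart.

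Shrink a cell towards its marker by the factor $1-4D/R'$. By convexity, the Euclidean $2D$-neighbourhood of the shrunken cell lies in the original one. So the shrunken cell is covered by the boxes $n+[0,N+R)^d$ at corners $n$. Hence the corners have lower density at least $(1-4D/R')^d(N+R)^{-d}$. By (d), we can fix $R'$ so that
\begin{equation}\label{density}
(N-2r)^d\,\mu(0\text{ is a corner})>1-\eps
\end{equation}
for every invariant probability measure $\mu$ on $\Omega'$.

Define $\pi(x')$ as follows. On the cube at a corner $n$, write the block contained in the label of $x'$ at $n$. At a site outside the cubes, write the label $a(U)$, where $U$ is the open set in the label of $x'$ at that site. Colour these remaining sites in the order of their colours in $x'$, giving each the least colour not yet used within distance $R$. This is unambiguous because $R'>R$.

All these operations are local and commute with the shift. If $(z,x')\in\Omega'$, then $\pi(x')$ is legal at $z$, by (e) and the definition of the menus. Choose $r'\geq R'$ so that $x'[0]$ determines $\pi(x')$ on $B_N$. This completes the definition of $\Sigma'$. The map $\pi$ is a code, and (1) holds.

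Every label occurs at the origin in a legal configuration for which the origin is a corner. With (b) and (g), this proves (4). Moreover, changing the block in such a label from one of the two blocks in (b) to the other changes $\pi(x')$ by exactly the given move. Therefore $\pi_*L'=L$.
\medskip

\noindent{\bf Step 4:} {\it The frequencies.} Let $\mu$ be an invariant probability measure on $\Omega'$ with frequency vector $p'$. Let $\bar p$ be the conditional expectation of $\fr(w)$, where $w$ is the block in the label at the origin, given that the origin is a corner. By \eqref{density}, with probability greater than $1-\eps$ the window $B_r$ lies inside one of the cubes. Hence
\begin{equation}\label{average}
\|\pi_*p'-\bar p\|\leq2\eps .
\end{equation}
All the blocks are good, so $\pi_*p'$ is within $2\rho+3\eps\leq t'$ of $\nu(K)$. This proves (3).

Conversely, let $p\in\cK$. By (f), some invariant measure uses only labels with $\|\fr(w)-p\|<\eps$. So every point of $\cK$ is within $3\eps<\rho$ of the compact convex set $\pi_*\cF'\subseteq\cA$. It follows that
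\begin{equation}\label{room}
\{p\in\cA:\ \dist(p,\nu(K))\leq\rho\}\subseteq\pi_*\cF' .
\end{equation}
Indeed, if a hyperplane of $\cA$ separated such a point $p$ from $\pi_*\cF'$, then moving $p$ a distance $\rho$ away from the hyperplane would give a point of $\cK$ at distance more than $\rho$ from $\pi_*\cF'$.

Let $\beta:\Z^{P'}\to\Z$ send a pattern to the bit $b_1$ at its origin, and put $\Pi=(\pi_*,\beta)$. The bits can be changed freely and the code ignores them. So
$$\Pi L'=L\oplus\Z,\qquad\Pi\cF'=\pi_*\cF'\times[0,1].$$
By \eqref{room}, the relative interior $\Pi(\cF'^\circ)$ of $\Pi\cF'$ satisfies
\begin{equation}\label{interior}
\{p\in\cA:\ \dist(p,\nu(K))<\rho\}\times(0,1)\subseteq\Pi(\cF'^\circ).
\end{equation}

\noindent{\bf Step 5:} {\it The coding.} Choose a measurable equivariant proper colouring for $\Sigma'$ over $Y$, and let $Y_1$ be the set where the origin is a corner. By ergodicity, the averages of $m(Y_0\cap S^{-n}Y_1)$ converge to $m(Y_0)m(Y_1)$. After shifting the colouring, we may therefore assume that
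$$m(Y_0\cap Y_1)>(1-\eps)m(Y_1).$$
As $m$ has no atoms, there is a set $B'$ of measure $g(\tau)$. Give $\phi'(y)$ these colours, and at the origin the label $(U,w,1_{B'}(y),1_B(y))$, chosen measurably as follows. The set $U$ contains $\zeta(y)$. If $y\in Y_0$, then $w=w_y$. Otherwise, $w$ is a block in the menu of $U$ with $\|\fr(w)-\nu(\tau)\|<\eps$. Equivariance determines the other labels.

If $S^ny\in Y_0\cap Y_1$, then $\pi(\phi'(y))$ and $\phi(y)$ agree on $n+C_N^-$. By (d) and \eqref{density}, they agree on $B_r$ with probability at least $1-t-3\eps\geq1-2t$. This proves (5). By \eqref{average}, we also have
\begin{equation}\label{coding}
\|\pi_*p_{\phi'}-\nu(\tau)\|\leq3\eps,\qquad\beta(p_{\phi'})=g(\tau).
\end{equation}

\noindent{\bf Step 6:} {\it The vector $\nu'$.} Let $\nu_0$ represent $\kappa'$. By Proposition \ref{natural}, $\pi_*\nu_0$ represents $\kappa$. So $(\nu,g)-\Pi\nu_0$ lies in the image of $G\otimes(L\oplus\Z)$. Since $\Pi L'=L\oplus\Z$, we may change $\nu_0$ by an element of the image of $G\otimes L'$ so that $\Pi\nu_0=(\nu,g)$. Then $\Pi\nu_0(K)\subseteq\Pi(\cF'^\circ)$ by \eqref{interior}.

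Define $p\in\cA$ by $\nu(\tau)=(1-t')\pi_*p_{\phi'}+t'p$. By \eqref{coding}, we have $\|p-\nu(\tau)\|\leq3\eps/t'<\rho$. So $(p,g(\tau))=\Pi p'$ for some $p'\in\cF'^\circ$. The point $p^*=(1-t')p_{\phi'}+t'p'$ lies in $\cF'^\circ$ and satisfies $\Pi p^*=\Pi\nu_0(\tau)$.

Let $\nu'$ be given by Lemma \ref{lift}, with $\nu'(\tau)$ in the neighbourhood $(1-t')p_{\phi'}+t'\cF'^\circ$ of $p^*$ in $\cA'$. Then $(\Sigma',\nu',\phi')$ is a $t'$-stage, and $\Pi\nu'=(\nu,g)$ gives (2).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Put $t_k=2^{-k}$. Take any template and any coding. Lemma \ref{lift} with $\Pi=0$ completes them to a $t_0$-stage. By Proposition \ref{step}, we obtain $t_k$-stages $(\Sigma_k,\nu_k,\phi_k)$ and codes $\pi_k$ from $\Sigma_{k+1}$ to $\Sigma_k$. We arrange that every $g\in G$ with $0<g<1$ is used at some step, and that every member of a countable dense subset of the measure algebra of $Y$ is used as $B$ infinitely often. Below, (1)--(5) refer to Proposition \ref{step}. Let
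$$X=\{(z,(x_k)_{k\geq0}):\ (z,x_k)\in\Omega_k\text{ and }\pi_k(x_{k+1})=x_k\text{ for all }k\},$$
with its natural action $T$.
\medskip

\noindent{\bf Step 1:} {\it The space and its invariant measures.} The space $X$ is compact and non-empty, and each $x_k$ is legal at $z$. By (1), the action is free and $z$ is determined by the $x_k$. For $w\in P_k$, let $[w]$ be the clopen set where $x_k[0]=w$. The pattern $x_{k+j}[0]$ determines $x_k$ on $B_{r_k+j}$. So these sets form a refining sequence of partitions which generates the topology.

Let $\mu$ be an invariant probability measure on $X$, and let $p_k$ be the vector $(\mu[w])_{w\in P_k}$. By (3), there is $\sigma_k\in K$ with $\|p_k-\nu_k(\sigma_k)\|\leq t_{k+1}$. Applying the maps $(\pi_j)_*$ gives $\|p_j-\nu_j(\sigma_k)\|\leq t_{k+1}$ for $j\leq k$. So a limit point $\sigma$ of $(\sigma_k)$ satisfies
\begin{equation}\label{measure}
\mu[w]=\nu_k(\sigma)_w\qquad(k\geq0,\ w\in P_k).
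\end{equation}
These numbers are positive by Proposition \ref{hull}. Thus all the sets $[w]$ are non-empty, and every invariant probability measure has full support. Every non-empty closed invariant set carries such a measure, so $(X,T)$ is minimal. Since the action is free, $X$ is a Cantor set.

Conversely, for any $\sigma\in K$, formula \eqref{measure} defines a probability measure $\mu_\sigma$ on $X$, by (2). It is invariant. Indeed, for $w\in P_k$, both $[w]$ and $T^{-e_i}[w]$ are determined by $x_{k+1}[0]$, and $\nu_{k+1}(\sigma)$ is the frequency vector of an invariant measure on $\Omega_{k+1}$.
\medskip

\noindent{\bf Step 2:} {\it The dimension group.} For $f\in C(X,\Z)$, the function $\hat f(\sigma)=\int f\,d\mu_\sigma$ belongs to $G$ by \eqref{measure}. By Step 1, the map $f\mapsto\hat f$ induces an injective positive unital homomorphism $K^0_m(X,T)\to G$. By (2), every $g\in G$ with $0<g<1$ is the image of an indicator function.

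Every strictly positive $g\in G$ is a sum of such elements. To see this, take an integer $n>\max g$, approximate $g/n,2g/n,\dots,(n-1)g/n$ by elements of $G$, adjoin $0$ and $g$, and take successive differences. So the positive cone of $K^0_m(X,T)$ maps onto that of $G$, and our map is an order isomorphism.
\medskip

\noindent{\bf Step 3:} {\it The continuous eigenvalues.} The rotation $Z$ is a factor of $X$, so $E\subseteq E(X,T)$. Let $f:X\to\T$ be a continuous eigenfunction with eigenvalue $\theta$, and let $o_k$ be its largest oscillation on a set $[w]$ with $w\in P_k$. Take two points $\mathbf x_1,\mathbf x_2\in X$ over the same $z$, and let $w_1,w_2\in P_k$ be their patterns. Both are legal at $z$.

By (4), and because every element of $P_{k+1}$ occurs in $X$, there is $n$ such that $[w_1]\cap T^{-n}[w_i]\neq\emptyset$ for $i=1,2$. Hence both $f(\mathbf x_1)$ and $f(\mathbf x_2)$ are within $2o_k$ of $f(\mathbf x_1)+\theta\cdot n$. As $o_k\to0$, we get $f(\mathbf x_1)=f(\mathbf x_2)$. So $f$ comes from a continuous eigenfunction on $Z$, and $\theta\in E$.
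\medskip

\noindent{\bf Step 4:} {\it The measurable isomorphism.} By (5) and the Borel--Cantelli lemma, for each $j$ and almost every $y$, the symbol of $\pi_j\cdots\pi_{k-1}\phi_k(y)$ at the origin is eventually constant as $k\to\infty$. By equivariance, these configurations converge to some $\psi_j(y)$. The map $\psi=(\zeta,(\psi_j)_j)$ is measurable and equivariant, and takes its values in $X$.

By the definition of a stage, $\|p_{\phi_k}-\nu_k(\tau)\|\leq2t_k$. Hence $\psi_j(y)[0]$ has distribution $\nu_j(\tau)$, and $\psi$ carries $m$ to $\mu_\tau$. Finally, $\psi_k(y)[0]=\phi_k(y)[0]$ outside a set of measure at most $\sum_{i\geq k}2t_i$. By (5), each member of our dense family is therefore approximated arbitrarily well by preimages under $\psi$ of clopen sets. So $\psi$ is an isomorphism.
\hfill$\Box$
\bigskip

We now draw some consequences. By the {\it class of\/} $(G,u)$ we mean the free Cantor minimal systems with $K^0_m(X,T)\simeq G$ as ordered groups with order unit. By Theorem \ref{classification}, it is an orbit equivalence class.

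\begin{cor}\label{spectra}
A group $\Z^d\subseteq E\subseteq\R^d$ is the group of continuous eigenvalues of a $\Z^d$-system in the class of $(G,u)$ if and only if $\det E\subseteq I(G,u)$.
\end{cor}

\begin{proof}
Each coordinate of a vector of $E$ lies in $\det E$, so the condition makes $E$ countable. Apply Theorem \ref{main} to the product of $Z_E$ with a Bernoulli shift.
\end{proof}

Since $\det\Z^d=\Z$, the group $E=\Z^d$ is always allowed. This gives Ormes' orbit realization theorem in every rank.

\begin{cor}\label{ormes}
Every free ergodic $\Z^d$-action has, in the class of every $(G,u)$, a model without non-trivial continuous eigenvalues.
\end{cor}

\begin{cor}\label{ring}
Let $I=I(G,u)$. A vector $\theta\in\R^d$ is a continuous eigenvalue of some $\Z^d$-system in the class of $(G,u)$ if and only if $\theta\in I^d$. For $d\geq2$, one system in the class has all these eigenvalues if and only if $I$ is a subring of $\R$.
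\end{cor}

\begin{proof}
The group $\det(\Z^d+\Z\theta)$ is generated by $1$ and the coordinates of $\theta$. The group $\det(I^d)$ is generated by the products of $d$ elements of $I$, and $1\in I$. Apply Corollary \ref{spectra}.
\end{proof}

\begin{cor}\label{rotation}
Suppose that the rotation $Z_E$ is free, and let $G$ be a countable subgroup of $\R$. There is a uniquely ergodic Cantor minimal extension $(X,\mu,T)$ of $Z_E$, measurably isomorphic to $Z_E$ and with
$$\Big\{\int f\,d\mu:\ f\in C(X,\Z)\Big\}=G,$$
if and only if $\det E\subseteq G$.
\end{cor}

\begin{proof}
The condition is necessary by Proposition \ref{necessary}. If it holds, then $G$ is not cyclic, since $E\subseteq G^d$ and $E/\Z^d$ is infinite. Apply Theorem \ref{main} to $(G,1)$ and $Y=Z_E$.
\end{proof}

We finish with an example in which the determinants see an arithmetic property that plays no role when $d=1$.

\begin{eg}
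Let $\alpha$ be irrational and $d\geq2$. The Sturmian system of angle $\alpha$ has $G=I=\Z+\Z\alpha$. The group of continuous eigenvalues of a $\Z^d$-system in its class has the form $E=\Z^d+\alpha\Delta$ for a subgroup $\Delta\subseteq\Z^d$. The maximal equicontinuous factor $Z_E$ is free exactly when $\Delta$ has rank $d$.

If $\Delta$ has rank at least $2$, then $\det E$ contains a non-zero integer multiple of $\alpha^2$. So, when $\alpha$ is not quadratic, the groups which occur are precisely those with $\Delta$ cyclic. When $\alpha$ is quadratic, choose $k\geq1$ such that $k\alpha$ is an algebraic integer. Then $\Z+\Z k\alpha$ is a ring, and $\Delta=k\Z^d$ occurs. Thus a Sturmian system is orbit equivalent to a $\Z^d$-system with a free equicontinuous factor if and only if its angle is quadratic.
\end{eg}

\end{document}
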